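# Two Pretreatment Periods Suffice: Causal Inference under Dynamic Selection and Latent Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study treatment effects in a nonparametric dynamic panel where adoption depends on both lagged outcomes and a time-invariant latent type. Existing nonparametric methods need either a pretreatment history that grows without bound or a completeness condition. I show that neither is needed when the *post*-treatment record is long and reveals the type within each treatment group. If distinct types have distinct pretreatment distributions, two pretreatment periods identify the dynamic average treatment effect on the treated (ATT) under staggered adoption, and also the distribution of individual long-run effects. This separation condition holds generically in every finite latent dimension. For simultaneous adoption, I derive sharp bounds that remain valid when types are not revealed among the treated or are not separated. Under smoothness conditions, I construct an estimator with error of order $n^{-1/2}+T_1^{-1}$ in any latent dimension, where $T_1$ is the length of the follow-up. This rate is minimax optimal, and normal confidence intervals are valid when $T_1/\sqrt n\to\infty$.

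## 1 Introduction

Units often adopt a treatment for two reasons at once. They differ permanently in ways the researcher cannot see, and they react to their own recent outcomes, as in the earnings dip that precedes job training (Ashenfelter and Card, 1985). Difference-in-differences (DiD) addresses the first reason under additivity. Matching on lagged outcomes addresses the second.

Zhang (2026) addresses both, without functional-form restrictions, by matching on long pretreatment histories. Identification there requires the number $T_0$ of pretreatment periods to diverge. The sufficient conditions for root-$n$ inference are $T_0\gg n^{2/(d_\alpha+d_X)}$ and $d_\alpha+d_X\le 3$, where $d_\alpha$ and $d_X$ are the dimensions of the latent type and the observed state. Many panels have the opposite shape: they start shortly before the intervention and continue long after it. The original data in Zhang's application cover six years before the first adoption and twenty-four from then on, and were extended backward from another source.

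This paper shows that the later years can replace the earlier ones. The obstacle is that treatment changes outcomes, so treated and untreated units cannot be matched on their post-treatment paths. I instead use each unit's future to predict its past, separately in each treatment group. I call this prediction the *backcast*. If the future reveals the type, the backcast equals the pretreatment distribution of that type, which treatment cannot have changed. Backcasts are therefore comparable across groups even though outcomes are not.

There are three main results.

1. **Point identification.** Adjusting for the backcast is equivalent to observing the latent type, provided distinct types have distinct pretreatment distributions (Theorems 1 and 5). Two pretreatment observations of a continuous scalar outcome generically suffice, whatever the finite dimension of the type. One does not suffice when selection depends on it.
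2. **Sharp bounds.** I characterize the identified set without assuming that treated outcomes reveal the type (Theorem 2). The same theorem gives a necessary and sufficient condition for point identification, stated in terms of the observed distribution.
3. **Optimal estimation.** With $T_0$ fixed, the ATT can be estimated at rate $n^{-1/2}+T_1^{-1}$, and no estimator improves on this rate uniformly (Theorems 3 and 4).

These results have a price. I extend Zhang's Markov condition to treated outcomes, and for point identification I extend the informativeness condition to them as well. The estimator needs more derivatives than the Lipschitz conditions in that paper, and I make no efficiency claim. The analysis is entirely theoretical.

**Literature review.** Nonparametric factor methods for causal panels let the number of untreated periods or measurements grow (Feng, 2020; Athey and Imbens, 2025; Deaner, Hsiang and Zeleneev, 2026). So do the balancing methods of Arkhangelsky and Hirshberg (2023) and Wang and Xu (2026), which allow selection on past outcomes. With fixed $T_0$, one can impose a linear model, as in Callaway and Karami (2023) and Tang (2026). Alternatively, one can impose completeness (Miao, Geng and Tchetgen Tchetgen, 2018; Deaner, 2018). Ghassami et al. (2023) give proxy-based bounds without it.

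The closest work is Ishimaru (2026). That paper uses the post-treatment outcomes of untreated units as measurements of the type, and then deconvolves the pretreatment distribution of the treated. The deconvolution requires the pretreatment block to be complete, which in general needs at least as many pretreatment periods as latent dimensions. Completeness is impossible for binary outcomes with continuous types. I avoid the deconvolution by also using the follow-up of the treated.

Several ingredients are borrowed. That one of three measurements need only *distinguish* latent types is known from Kruskal (1977) and Hu and Schennach (2008). Here such a measurement links types across treatment regimes. Xi et al. (2024) align unpaired samples in a related way, through the conditional law of a shared label. Carneiro, Hansen and Heckman (2003) and Shin (2024) identify distributions of effects using linear factor structures and proxy variables, respectively. My estimator combines the sequential doubly robust score (Bang and Robins, 2005; Zhang, 2026) with a first-step correction in the tradition of Newey (1994), Hahn and Ridder (2013) and Chernozhukov et al. (2018).

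Section 2 sets up the model and Section 3 describes the method. Sections 4 and 5 treat identification and estimation. Section 6 covers staggered adoption. All proofs are in the appendices.

## 2 Selection and Model

### 2.1 Data

Periods $t=0,\dots,T_0-1$ precede treatment, and $T_0$ is fixed. At $T_0$, units with $D=1$ adopt an absorbing treatment. There is no anticipation or interference, and $Y_t=Y_t(D)$ for $t\ge T_0$. Each unit has a latent type $\alpha\in\mathcal A$ and an observed state $X_t$, realized before the decision in period $t$. Write $X=X_{T_0}$.

I split a unit's record into its earlier pretreatment data $H$ and its *forward record*
$$O=\big(X,\;D,\;(Y_t,X_{t+1})_{t\ge T_0}\big).$$
The leading case is $X_t=Y_{t-1}$ and $T_0=2$, so that $H=Y_0$ and $X=Y_1$.

Units are i.i.d. given the path of aggregate time factors $(\gamma_t)$. All probabilities are conditional on this path, which need not be stationary. Variables take values in standard Borel spaces, and outcomes are integrable.

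**Estimand.** For fixed $t\ge T_0$, the target is $\mathrm{ATT}(t)=\mathbb E[Y_t(1)-Y_t(0)\mid D=1]$. It is *identified* if it is the same in all admissible models with the same law of $(H,O)$. In the identification analysis the follow-up is infinite.

### 2.2 Selection

**Assumption 2.1 (Selection).** $Y_t(0)\perp D\mid X,\alpha$, and $\pi(X,\alpha):=\mathbb P(D=1\mid X,\alpha)<1$ a.s.

**Assumption 2.2 (Markov).** $H\perp O\mid X,\alpha$.

Assumption 2.1 allows selection on the type and the state jointly. Assumption 2.2 holds if, given the type, decisions and outcomes depend on the pretreatment past only through $X$. Define
$$m(x,a)=\mathbb E[Y_t(0)\mid X=x,\alpha=a],\qquad \nu(x,a)=\mathcal L(H\mid X=x,\alpha=a),$$
where $\mathcal L$ denotes a conditional law. I call $\nu$ the *backward law*.

### 2.3 Dynamic nonparametric panel

The motivating model is $Y_t(0)=f(X_t,\alpha,\gamma_t)+\epsilon_t$ with $f$ unknown. Two special cases will be useful.

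**Example 1 (Dynamic binary panel).** Let $Y_t=\mathbf 1\{\beta Y_{t-1}+\gamma_t\alpha+\tau D\,\mathbf 1\{t\ge T_0\}\ge u_t\}$. The $u_t$ are i.i.d. with logistic distribution function $F$. Take $\beta\ge0$, $\alpha\in[-1,1]$, and $\gamma_t$ in a compact subset of $(0,\infty)$. Before $T_0$, let $\gamma_t=1$ and let the chain be stationary given $\alpha$.

**Example 2 (Heterogeneous dynamics).** Let $Y_t(0)=\gamma_t+\tilde Y_t$, where $\tilde Y_t$ is a stationary Gaussian autoregression of order one. Its intercept, slope and innovation variance are unit-specific and together form $\alpha$. Treatment changes these three parameters through an unknown one-to-one map.

## 3 Method

### 3.1 Recovering latent heterogeneity

Define the backcast as the random probability measure
$$N:=\mathcal L(H\mid O).$$
It is computed from the law of the observables, so it is a known function of the unit's forward record. If $O$ determines $\alpha$, Assumption 2.2 gives
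$$N=\mathcal L(H\mid O,\alpha)=\nu(X,\alpha). \tag{3.1}$$
The right side does not involve $D$. A treated and an untreated unit with the same state and type have the same backcast, however different their outcomes are.

A single draw of $H$ says little about a unit. The backcast pools the draws of all units with the same future. The cross-section thus supplies the long pretreatment history that each unit lacks.

### 3.2 Estimator

Choose features $W=\phi(H)\in[-1,1]^p$, and put
$$\mu(x,a)=\mathbb E[W\mid X=x,\alpha=a],\qquad U=\mu(X,\alpha).$$
Let $\widehat U$ be a prediction of $W$ from the forward record. Its error will in general differ systematically between groups, so substituting $\widehat U$ for $U$ creates first-order bias. For any function $\ell(O,u)$, I use instead
$$\mathcal B\ell:=\ell(O,\widehat U)+\nabla_u\ell(O,\widehat U)'(W-\widehat U). \tag{3.2}$$
Because $W$ is conditionally unbiased for $U$, the mean of $\mathcal B\ell$ differs from that of $\ell(O,U)$ only at second order. I apply this correction both to the loss functions and to the final score.

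Let $\mathcal F^s_R$ be the class of functions on a given compact convex domain whose partial derivatives of order $0,\dots,s-1$ are bounded by $R$ and $R$-Lipschitz. Let $\mathbf Y=(Y_{T_0},\dots,Y_{T_0+T_1-1})'$.

**Algorithm 1.** The inputs are integers $s,q$ and constants $c,R$.

1. **Sample splitting.** Split the units at random into four equal folds $\mathcal I_1,\dots,\mathcal I_4$.
2. **Summarize the follow-up.** In each treatment group, let $V$ collect the $q$ leading orthonormal eigenvectors of $\sum\mathbf Y_i\mathbf Y_i'$, summed over that group's units in $\mathcal I_1$. Set $S=V'\mathbf Y/\sqrt{T_1}$.
3. **Backcast.** Partition the space of $(X,S)$ into cubes of side $b=\min\{\sqrt n\log n,\,T_1\}^{-1/(2s)}$. Within each group and cube, use $\mathcal I_2$ to regress $W$ on polynomials of degree $s-1$. Let $\widehat U$ be the fitted value, truncated to $[-1,1]^p$.
4. **Nuisance functions.** Compute
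$$\widehat M\in\arg\min_{f\in\mathcal F^s_R}\sum_{\mathcal I_3}\mathcal B\big[(1-D)(Y_t-f(X,u))^2\big],\qquad \widehat\Pi\in\arg\min_{f\in\mathcal F^s_R,\;f\le 1-c}\sum_{\mathcal I_3}\mathcal B\big[(D-f(X,u))^2\big].$$
5. **Estimate.** Put
$$\psi(O,u)=\Big(D-(1-D)\frac{\widehat\Pi(X,u)}{1-\widehat\Pi(X,u)}\Big)\big(Y_t-\widehat M(X,u)\big).$$
With $n_1=\sum_{\mathcal I_4}D_i$, report
$$\widehat{\mathrm{ATT}}=\frac1{n_1}\sum_{\mathcal I_4}\mathcal B\psi_i,\qquad \widehat{\mathrm{se}}^{\,2}=\frac1{n_1^2}\sum_{\mathcal I_4}\big(\mathcal B\psi_i-D_i\widehat{\mathrm{ATT}}\big)^2 .$$

**Remark.** Suppose $W$ is a pretreatment outcome, $\widehat M(x,u)=u+\text{constant}$, and $\widehat\Pi$ is constant. Then $\widehat U$ cancels and $\mathcal B\psi$ is a DiD score. In general, the correction subtracts the pretreatment residual with a type-specific slope.

## 4 Theory for Identification

**Assumption 4.1 (Revelation).** $\alpha$ is a.s. equal to a measurable function of $O$.

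The function is unknown and may differ across treatment groups. The following lemma gives primitive conditions.

**Lemma 1.** *Let $\mathcal A$ be a compact metric space. For $j\in\{0,1\}$ and $t\ge T_0$, write $Y_t(j)=h^j_t(\alpha)+e^j_t$ with $\mathbb E[e^j_t\mid\alpha]=0$. Suppose that*

- *(i) the $h^j_t$ are uniformly bounded and equicontinuous;*
- *(ii) $\sup_t\sum_{r}|\mathrm{Cov}(e^j_t,e^j_r\mid\alpha)|\le C$;*
- *(iii) $\liminf_T T^{-1}\sum_{T_0\le t\le T}(h^j_t(a)-h^j_t(a'))^2>0$ whenever $a\ne a'$.*

*Then, for each $j$ and $k$, $\alpha$ is a.s. a function of $(Y_t(j))_{t\ge k}$. In particular, Assumption 4.1 holds.*

For $j=0$, these are essentially Zhang's weak dependence and informativeness conditions, moved to later periods. The case $j=1$ is the new requirement. It allows effects to vary with time, state and type. It can fail: if treatment adds an idiosyncratic constant $\tau_i$ to $\alpha_i+\gamma_t$, the follow-up reveals only $\alpha_i+\tau_i$. Theorem 2 covers such cases.

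**Assumption 4.2 (Separation).** $\alpha$ is a.s. equal to a measurable function of $(X,\nu(X,\alpha))$.

Completeness requires distinct *mixtures* of types to have distinct backward laws. Separation requires this only of distinct types.

**Theorem 1 (Identification of ATT).** *Under Assumptions 2.1, 2.2, 4.1 and 4.2, $\sigma(X,N)=\sigma(X,\alpha)$ up to null sets, and*
$$\mathrm{ATT}(t)=\mathbb E\big[\,Y_t-\mathbb E(Y_t\mid X,N,D=0)\;\big|\;D=1\big].$$
*Suppose also that the time averages of $Y_t(0)$ and $Y_t(1)$ converge a.s. to integrable limits $\bar Y(0)$ and $\bar Y(1)$, and that $\bar Y(0)$ is a function of $\alpha$. Let $\bar Y=\bar Y(D)$. Then, for almost every treated unit,*
$$\bar Y(1)-\bar Y(0)=\bar Y-\mathbb E(\bar Y\mid X,N,D=0).$$
*Hence the distribution of individual long-run effects among the treated is identified.*

The second statement is informative even in a randomized experiment. There $X$ can be empty, and a single baseline measurement that separates types replaces rank invariance.

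**Example 1 (continued).** Let $h_t(a)=\mathbb E[Y_t(0)\mid\alpha=a]$. Then
$$h_t(a)=(1-h_{t-1}(a))F(\gamma_ta)+h_{t-1}(a)F(\beta+\gamma_ta).$$
This recursion is a uniform contraction, and $h_t'$ is bounded above and away from zero. The same holds under treatment, so Lemma 1 applies. Stationary two-state chains are reversible, so
$$\mathbb P(Y_0=1\mid Y_1=x,\alpha)=F(\beta x+\alpha).$$
Separation therefore holds with $T_0=2$. Completeness fails for every finite $T_0$, because $H$ takes finitely many values.

**Example 2 (continued).** Long-run moments of the path determine $\alpha$ in each group. By reversibility, the law of $\tilde Y_0$ given $(\tilde Y_1,\tilde Y_2,\alpha)$ is the forward transition law. Separation therefore holds with $T_0=3$.

Separation does not require the dimension of $H$ to match that of $\alpha$.

**Proposition 1 (Generic separation).** *Let $H\in[0,1]$, let $\mathcal A\subset\mathbb R^{d_\alpha}$ be compact, and let $X$ have compact support. Let $p_0(h\mid x,a)$ be a continuous positive density that is continuously differentiable in $a$ on a neighborhood of $\mathcal A$. Put $p=2d_\alpha+1$ and $\phi(h)=(\sqrt2\cos k\pi h)_{k=1}^p$. For Lebesgue-almost every sufficiently small $B\in\mathbb R^{p\times d_\alpha}$, the backward density $p_0(h\mid x,a)+\phi(h)'Ba$ satisfies Assumption 4.2.*

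The proof is the usual dimension count behind Whitney's embedding theorem (see Sauer, Yorke and Casdagli, 1991).

**Sharp bounds.** I now drop Assumptions 4.1 and 4.2, and replace Assumption 2.1 by a version suited to bounds. Let $\mathcal T$ be the tail $\sigma$-field of $(Y_t)$, and let $\mathcal S$ be the support of $(X,\alpha)$ given $D=0$.

**Assumption 4.3 (Bounds).**

- (i) **(Compactness)** $X$, $H$ and $\alpha$ take values in compact metric spaces, $|Y_t(0)|\le1$, and $\nu$ is weakly continuous.
- (ii) **(Selection)** $\mathbb E[Y_t(0)\mid X,\alpha,D]=m(X,\alpha)$ for a continuous $m$, and $(X,\alpha)\in\mathcal S$ a.s.
- (iii) **(Untreated types)** Given $D=0$, $\mathcal T=\sigma(\alpha)$ up to null sets.

Part (iii) holds if $Y(0)$ satisfies the conditions of Lemma 1 and is strongly mixing given $\alpha$.

Let $\mathcal K$ be the support of $\big(X,\,N,\,\mathbb E[Y_t\mid X,\mathcal T,D=0]\big)$ given $D=0$. This set depends only on the observed distribution. Let $\mathrm{co}\,\mathcal K$ be the set obtained by taking, for each $x$, the closed convex hull of the slice of $\mathcal K$ at $x$. For $\mathcal J\in\{\mathcal K,\mathrm{co}\,\mathcal K\}$, let $\underline m_{\mathcal J}$ and $\overline m_{\mathcal J}$ be the smallest and largest $y$ with $(X,N,y)\in\mathcal J$. Define
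$$I(\mathcal J)=\big[\,\mathbb E(Y_t-\overline m_{\mathcal J}\mid D=1),\;\mathbb E(Y_t-\underline m_{\mathcal J}\mid D=1)\,\big].$$

**Theorem 2 (Sharp bounds).**

*(i) Under Assumptions 2.2 and 4.3, the identified set for $\mathrm{ATT}(t)$ is exactly $I(\mathrm{co}\,\mathcal K)$.*

*(ii) If Assumption 4.1 is added, the identified set lies in $I(\mathcal K)$ and contains both of its endpoints. Hence $\mathrm{ATT}(t)$ is point identified if and only if $\underline m_{\mathcal K}=\overline m_{\mathcal K}$ for almost every treated unit.*

The condition in (ii) says that untreated units who share the state and backcast of a treated unit all have the same conditional mean $m$. Three further consequences follow.

First, if $T_0=1$ and $X=Y_0$, then $H$ is empty. The bounds then range over all types compatible with $X$. Two pretreatment periods are therefore necessary in general.

Second, under completeness $I(\mathrm{co}\,\mathcal K)$ is a single point, whether or not treated outcomes reveal the type.

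Third, suppose no backward law $\nu(x,a)$ is a nontrivial mixture of the laws $\nu(x,\cdot)$. If Assumption 4.1 happens to be true, $I(\mathrm{co}\,\mathcal K)$ is again a single point, so the researcher *need not assume it*. This occurs in Example 1 with $T_0=3$. Given $(Y_2,\alpha)=(x,a)$, the events $\{Y_1=x\}$ and $\{Y_0=Y_1=x\}$ have probabilities $\rho$ and $\rho^2$, where $\rho$ is one-to-one in $a$. Strict convexity then rules out nontrivial mixtures.

## 5 Theory for Estimation and Inference

### 5.1 Asymptotic analysis of the backcast

Fix a compact convex set $\mathcal A\subset\mathbb R^{d_\alpha}$ with nonempty interior. Fix also a compact convex set $\mathcal A^+$ whose interior contains $\mathcal A$.

**Assumption 5.1 (Estimation).** For $j\in\{0,1\}$:

- (i) **(Boundedness)** $X\in[-1,1]^{d_X}$, and $|Y_t(j)|\le1$ in the period $t$ of interest.
- (ii) **(Support)** $\mathbb P(\alpha\in B,D=j)\ge c\,\mathrm{Leb}(B)$ for all Borel $B\subset\mathcal A$.
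- (iii) **(Follow-up)** On $\{D=j\}$, $\mathbf Y=h^j(\alpha)+e$, where each coordinate of $h^j$ is in $\mathcal F^s_R$ on $\mathcal A^+$. For all $a,a'\in\mathcal A$ and all unit vectors $v$,
$$\|h^j(a)-h^j(a')\|\ge c\sqrt{T_1}\,\|a-a'\|,\qquad \mathbb E\big[\exp\{(v'e)^2/R^2\}\mid D=j\big]\le2 .$$
- (iv) **(Smoothness)** $s>1+(d_X+\max\{p,d_\alpha\})/2$. Each coordinate of $\mu$ extends to a member of $\mathcal F^s_R$ on $[-1,1]^{d_X}\times\mathcal A^+$. There are $M,\Pi\in\mathcal F^s_R$ on $[-1,1]^{d_X+p}$, with $\Pi\le1-c$, such that
$$m(X,\alpha)=M(X,U),\qquad \pi(X,\alpha)=\Pi(X,U).$$

Part (iii) quantifies informativeness and weak dependence. In Example 1, its last inequality follows from Azuma's inequality. Part (iv) quantifies separation. It holds, for suitable $c$ and $R$, if $m$ and $\pi$ are smooth, $\pi$ is bounded away from one, and $(x,a)\mapsto(x,\mu(x,a))$ is a smooth embedding.

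Let $\mathcal P$ be the class of models satisfying Assumptions 2.1, 2.2 and 5.1 with the same sets, dimensions and constants. Let $\delta^2=\mathbb E\|\widehat U-U\|^2$, where the expectation is over a new unit and the fitted backcast is held fixed.

**Proposition 2 (Accuracy of the backcast).** *There is a $q_0$, depending only on the constants that define $\mathcal P$, with the following property. For every fixed $q\ge q_0$, as $n,T_1\to\infty$,*
$$\delta^2=O_P(T_1^{-1})+o_P(n^{-1/2})\quad\text{uniformly over }\mathcal P.$$

### 5.2 Asymptotic theory of the ATT estimator

Let $\psi_0$ be the score $\psi$ evaluated at $(M,\Pi,U)$, and let $V_0=\mathrm{Var}(\psi_0-D\cdot\mathrm{ATT}(t))$.

**Theorem 3 (Estimation and inference).** *Fix $T_0$ and $q\ge q_0$, and let $n,T_1\to\infty$.*

*(i) Uniformly over $\mathcal P$,*
$$\widehat{\mathrm{ATT}}-\mathrm{ATT}(t)=O_P\big(n^{-1/2}+T_1^{-1}\big).$$

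*(ii) Fix a model that belongs to $\mathcal P$ for all large $T_1$ and has $V_0>0$. If $T_1/\sqrt n\to\infty$, then $\widehat{\mathrm{se}}$ is of exact order $n^{-1/2}$ in probability, and*
$$\frac{\widehat{\mathrm{ATT}}-\mathrm{ATT}(t)}{\widehat{\mathrm{se}}}\xrightarrow{\;d\;}\mathcal N(0,1).$$

**Remark.** The proof of (i) gives the bound $O_P(n^{-1/2}+\delta^2)$ for *any* backcast fitted on the first two folds. Other learners may therefore replace Steps 2 and 3. Imperfect revelation also causes only second-order bias.

Neither term in the rate can be improved, even with a scalar type and static selection.

**Theorem 4 (Lower bound).** *Let $d_\alpha=p=1$ and $\mathcal A=[0,1]$. Fix $s$ as in Assumption 5.1, and take $c$ sufficiently small and $R$ sufficiently large. There is a $c'>0$ such that, for all $n$ and all $T_1\ge2$, every estimator $\hat\theta$ satisfies*
$$\sup_{\mathcal P}\;\mathbb P\Big(|\hat\theta-\mathrm{ATT}(t)|\ge c'\big(n^{-1/2}+T_1^{-1}\big)\Big)\ge\tfrac14 .$$

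A follow-up of order $\sqrt n$ is thus necessary and sufficient for the root-$n$ rate in this class.

## 6 Extension: Staggered Adoption

Let $G\in\{T_0,\dots,\bar G,\infty\}$ be the adoption date, with $\bar G$ fixed. Then $Y_t=Y_t(G)$, and $Y_t(g)=Y_t(\infty)$ for $t<g$. The forward record contains $G$ in place of $D$, and each cohort is a separate treatment group. The target is
$$\mathrm{ATT}(g,t)=\mathbb E[Y_t(g)-Y_t(\infty)\mid G=g],\qquad t\ge g.$$
Put $Z_r=(X_{T_0},\dots,X_r)$ and $\bar r=\min\{t,\bar G\}$.

**Assumption 6.1 (Selection).** For $T_0\le r\le\bar G$ and $t\ge r$,
$$Y_t(\infty)\perp\mathbf 1\{G=r\}\mid Z_r,\alpha,G\ge r,$$
and $\pi_r:=\mathbb P(G=r\mid Z_r,\alpha,G\ge r)<1$ a.s.

Define $m_r=\mathbb E[Y_t(\infty)\mid Z_r,\alpha,G\ge r]$ for $g\le r\le\bar r$, and set $m_{\bar r+1}=Y_t$.

**Assumption 6.2 (Estimation).** Assumption 5.1(i)–(iii) holds in every cohort, with each $X_r$ in $[-1,1]^{d_X}$. The function $\mu$ is as in Assumption 5.1(iv). For $g\le r\le\bar r$, we have $m_r=M_r(Z_r,U)$ and $\pi_r=\Pi_r(Z_r,U)$, where $M_r,\Pi_r\in\mathcal F^s_R$ and $\Pi_r\le1-c$. Finally, $s>1+\bar d/2$, where $\bar d=\dim Z_{\bar r}+\max\{p,d_\alpha\}$.

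Steps 1–3 of Algorithm 1 are run cohort by cohort. In Step 4, set $\widehat M_{\bar r+1}=Y_t$. For $r=\bar r,\dots,g$, obtain $\widehat M_r$ and $\widehat\Pi_r$ by minimizing the $\mathcal B$-corrected versions of the losses
$$\mathbf 1\{G>r\}\big(\widehat M_{r+1}(Z_{r+1},u)-f(Z_r,u)\big)^2\quad\text{and}\quad\mathbf 1\{G\ge r\}\big(\mathbf 1\{G=r\}-f(Z_r,u)\big)^2 .$$
In Step 5, replace $D$ by $\mathbf 1\{G=g\}$ and use
$$\psi=\mathbf 1\{G=g\}(Y_t-\widehat M_g)-\sum_{r=g}^{\bar r}\mathbf 1\{G>r\}\,\widehat w_r\,(\widehat M_{r+1}-\widehat M_r),\qquad \widehat w_r=\widehat\Pi_g\prod_{k=g}^r(1-\widehat\Pi_k)^{-1}.$$

**Theorem 5 (Staggered adoption).**

*(i) Under Assumptions 6.1, 2.2, 4.1 and 4.2,*
$$m_r=\mathbb E[m_{r+1}\mid Z_r,N,G>r]\quad(r=\bar r,\dots,g),\qquad \mathrm{ATT}(g,t)=\mathbb E[Y_t-m_g\mid G=g].$$
*The long-run statement of Theorem 1 holds with the never-treated as the comparison group.*

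*(ii) Under Assumptions 6.1, 2.2 and 6.2, Proposition 2 and Theorem 3 hold for $\mathrm{ATT}(g,t)$.*

## Appendix A. Proofs of Identification

Theorem 1 is the case $\bar G=T_0$ of Theorem 5(i).

**Proof of Lemma 1.** Fix $j$ and $k$, and drop the superscript $j$. Let $\langle\cdot,\cdot\rangle_T$ and $\|\cdot\|_T$ denote the inner product and norm that average over $k\le t<k+T$. Let $\hat a_T$ be a measurable minimizer of $\|Y(j)-h(a)\|_T$. Comparing $\hat a_T$ with $\alpha$ gives
$$\|h(\hat a_T)-h(\alpha)\|_T^2\le4\sup_a|\langle e,h(a)\rangle_T|.$$
For each $a$, conditions (i) and (ii) imply $\mathbb E\langle e,h(a)\rangle_T^2=O(1/T)$. A finite net, equicontinuity and $\sup_t\mathbb E|e_t|<\infty$ then show that the supremum is $o_P(1)$.

By compactness and equicontinuity, condition (iii) holds uniformly over pairs at distance at least $\varepsilon$, for each $\varepsilon>0$. Hence $\hat a_T\to\alpha$ in probability. The convergence persists on $\{D=j\}$, where $Y(j)$ is observed. ∎

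**Proof of Theorem 5(i).** By (3.1), $N=\nu(X,\alpha)$. Together with Assumption 4.2, this gives $\sigma(X,N)=\sigma(X,\alpha)$ up to null sets. Since $Z_r$ contains $X$, conditioning on $(Z_r,N)$ is the same as conditioning on $(Z_r,\alpha)$.

Because $\pi_r<1$, the laws of $(Z_r,\alpha)$ given $G\ge r$ and given $G>r$ have the same null sets. Assumption 6.1 and iterated expectations therefore give, a.s. on $\{G\ge r\}$,
$$m_r=\mathbb E[Y_t(\infty)\mid Z_r,\alpha,G>r]=\mathbb E[m_{r+1}\mid Z_r,\alpha,G>r]. \tag{A.1}$$
At $r=\bar r$, this uses $Y_t=Y_t(\infty)$ on $\{G>\bar r\}$. Assumption 6.1 also gives $\mathbb E[Y_t(\infty)\mid G=g]=\mathbb E[m_g\mid G=g]$. This proves the formula.

Finally, $\bar Y(\infty)$ is a function of $(X,N)$. That function is observed on $\{G=\infty\}$. By the equivalence of null sets, applied for each $r$, it is thereby determined a.s. in every cohort. ∎

**Proof of Proposition 1.** For small $B$, the perturbed function is a density. Its $\phi$-moments equal $\mu_0(x,a)+Ba$, where $\mu_0$ is continuously differentiable in $a$.

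Fix $x$. If this map is not injective, then $B(a-a')=\mu_0(x,a')-\mu_0(x,a)$ for some $a\ne a'$. Where $a_k\ne a_k'$, this equation expresses column $k$ of $B$ as a $C^1$ function of $a$, $a'$ and the other columns. Those comprise $2d_\alpha+p(d_\alpha-1)=pd_\alpha-1$ variables. So the exceptional $B$ form a Lebesgue-null set.

The set of exceptional pairs $(x,B)$ is $\sigma$-compact. By Fubini's theorem, for almost every $B$ the map is injective for almost every $x$. An injective Borel map between standard Borel spaces has a Borel inverse, which gives Assumption 4.2. ∎

**Proof of Theorem 2.** *The set $\mathcal K$.* On $\{D=0\}$, Assumption 4.3(iii) and (3.1) give $N=\nu(X,\alpha)$ and $\mathbb E[Y_t\mid X,\mathcal T,D=0]=m(X,\alpha)$. By continuity and compactness, $\mathcal K$ is the image of $\mathcal S$ under $(x,a)\mapsto(x,\nu(x,a),m(x,a))$.

Let $\mathcal Q$ be the compact set of pairs $(x,\kappa)$, where $\kappa$ is a probability measure on $\mathcal A$ carried by $\{a:(x,a)\in\mathcal S\}$. The closed convex hull of a compact set consists of the barycenters of probability measures on it. So $\mathrm{co}\,\mathcal K$ is the image of $\mathcal Q$ under the continuous map
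$$(x,\kappa)\mapsto\Big(x,\;\int\nu(x,a)\,\kappa(da),\;\int m(x,a)\,\kappa(da)\Big).$$
Both images are compact, so the extrema defining the bounds are attained and measurable.

*Validity.* Take $\kappa=\mathcal L(\alpha\mid O)$. Assumption 2.2 gives $N=\int\nu(X,a)\,\kappa(da)$. Hence
$$\big(X,\,N,\,\mathbb E[m(X,\alpha)\mid O]\big)\in\mathrm{co}\,\mathcal K\quad\text{a.s.}$$
Under Assumption 4.1, $\kappa$ is a point mass and this triple lies in $\mathcal K$. Since $\mathbb E[Y_t(0)\mid D=1]=\mathbb E[m(X,\alpha)\mid D=1]$, both sets of bounds hold.

*Sharpness.* A continuous surjection between compact metric spaces has a Borel right inverse (Parthasarathy, 1967, Section I.4). So there are measures $\underline\kappa$ and $\overline\kappa$, measurable in $(X,N)$, that are mapped to $(X,N,\underline m_{\mathrm{co}\,\mathcal K})$ and $(X,N,\overline m_{\mathrm{co}\,\mathcal K})$.

Fix $\lambda\in[0,1]$, and leave the untreated units unchanged. For the treated:

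1. Draw $O$ from its observed law.
2. Draw $\alpha'$ from $\lambda\underline\kappa+(1-\lambda)\overline\kappa$.
3. Draw $H$ from $\nu(X,\alpha')$.
4. Set $Y_t(0)=m(X,\alpha')$.

Assumptions 2.2 and 4.3 hold by construction. The conditional law of $H$ given $O$ is still $N$, so the observed distribution is unchanged. As $\lambda$ varies, the ATT traces out $I(\mathrm{co}\,\mathcal K)$.

For (ii), use a Borel right inverse of the map $\mathcal S\to\mathcal K$, and take $\lambda\in\{0,1\}$. Then $\alpha'$ is a function of $O$, so Assumption 4.1 holds and both endpoints are attained. ∎

## Appendix B. Proofs of Estimation

I work under staggered adoption, which contains the simultaneous case. Constants $C$ depend only on $q$ and the constants of the model class. By Assumption 2.2,
$$\mathbb E[W\mid O,\alpha]=U. \tag{B.1}$$

I use two published results.

**(R1)** (Györfi et al., 2002, Theorem 11.3.) Let a response take values in $[-1,1]$ and have regression function $f^*$. Let $\hat f$ be the least squares fit over a $K$-dimensional linear space $\mathcal V$ from $n$ i.i.d. observations, truncated to $[-1,1]$. Then
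$$\mathbb E\|\hat f-f^*\|_2^2\le C\,K(1+\log n)/n+8\inf_{f\in\mathcal V}\|f-f^*\|_2^2 .$$

**(R2)** (van der Vaart and Wellner, 1996, Theorem 2.7.1 and Corollary 2.2.8.) In dimension at most $\bar d$, the $\varepsilon$-entropy of $\mathcal F^s_R$ in the $C^1$ norm is at most $C\varepsilon^{-\bar d/(s-1)}$. If a separable process has sub-Gaussian increments in some metric, its expected modulus of continuity at scale $\eta$ is at most $C\int_0^\eta\sqrt{\text{entropy}(\varepsilon)}\,d\varepsilon$.

**Proof of Proposition 2.** Work within one cohort. With probability tending to one, it has at least $n/C$ units in each fold. Divide $\mathbf Y$, $h$ and $e$ by $\sqrt{T_1}$, and denote the results by $\tilde{\mathbf Y}$, $\tilde h$ and $\tilde e$. For every unit vector $v$, the Cauchy–Schwarz inequality gives $v'\tilde h\in\mathcal F^s_R$. Also $\mathbb E(v'\tilde e)^2\le C/T_1$ and $\mathbb E\|\tilde{\mathbf Y}\|^4\le C$.

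*Step 1: the projection preserves distances between types.* Let $\Sigma=\mathbb E\tilde{\mathbf Y}\tilde{\mathbf Y}'$, and let $\widehat\Sigma$ be its sample analogue in $\mathcal I_1$. The fourth-moment bound implies $\|\widehat\Sigma-\Sigma\|=O_P(n^{-1/2})$ in Frobenius norm. It also implies $\operatorname{tr}\widehat\Sigma\le C_0$ with probability tending to one, where $C_0$ does not depend on $q$.

If a unit vector $v$ is orthogonal to the columns of $V$, then $v'\widehat\Sigma v\le C_0/q$. By the support condition, uniformly over such $v$,
$$c\int_{\mathcal A}(v'\tilde h)^2\,da\le2v'\Sigma v+2\,\mathbb E(v'\tilde e)^2\le 2C_0/q+o_P(1).$$

The class $\mathcal F^s_R$ is compact in $C^1$. So there is an $\eta>0$ such that every $f\in\mathcal F^s_R$ with $\int_{\mathcal A}f^2\le\eta$ satisfies $\sup_{\mathcal A}\|\nabla f\|\le c/2$. Take $q_0>4C_0/(c\eta)$. With probability tending to one,
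$$\|(I-VV')(\tilde h(a)-\tilde h(a'))\|\le\tfrac c2\|a-a'\|\quad\text{on }\mathcal A.$$
The map $S_0(a)=V'\tilde h(a)$ therefore satisfies
$$\|S_0(a)-S_0(a')\|\ge\tfrac c2\|a-a'\|\quad\text{on }\mathcal A. \tag{B.2}$$

Condition on such a $V$. Then $\mathbb E\|S-S_0(\alpha)\|^2\le C/T_1$. Define the event $E=\{\|S-S_0(\alpha)\|\le b\}$. Since $T_1b^2\ge\sqrt{T_1}$,
$$\mathbb P(E^c)\le2q\exp\{-T_1b^2/(qR^2)\}\le C/T_1 .$$

*Step 2: polynomial approximation.* Call a cube *good* if it lies within distance $b$ of some point $(x_0,S_0(a_0))$, with $x_0\in[-1,1]^{d_X}$ and $a_0\in\mathcal A$. Fix one such point for each good cube. Since $S_0$ is Lipschitz, there are at most $Cb^{-d}$ good cubes, where $d=d_X+d_\alpha$.

By (B.2) and continuity, $J=\nabla S_0(a_0)$ has smallest singular value at least $c/2$. Let $J^+$ be its pseudoinverse. The map $\chi=J^+S_0$ has derivative $I$ at $a_0$, and its derivatives are uniformly bounded. By the inverse function theorem, $\chi$ is invertible on a ball of fixed radius around $a_0$. The inverse has coordinates in $\mathcal F^s_C$ on a ball of fixed radius around $\chi(a_0)$.

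Let $P$ be the Taylor polynomial of degree $s-1$ of $(x,y)\mapsto\mu(x,\chi^{-1}(y))$ at $(x_0,\chi(a_0))$. Define $f_b(x,S)=P(x,J^+S)$ on the cube, and set $f_b=0$ outside the good cubes. Each polynomial piece is bounded by $C$ and $C$-Lipschitz within distance one of its reference point.

On $E$, the point $(X,S)$ lies in a good cube. Then (B.2) gives $\|X-x_0\|+\|\alpha-a_0\|\le Cb$. For small $b$, Taylor's theorem yields
$$\|f_b(X,S)-U\|\le C\big(b^s+\|S-S_0(\alpha)\|\big)\quad\text{on }E.$$
Hence $\mathbb E\|f_b(X,S)-U\|^2\le C(b^{2s}+T_1^{-1})$.

*Step 3: least squares.* By (B.1), $f^*:=\mathbb E[W\mid X,S]=\mathbb E[U\mid X,S]$ within the cohort. So both $\|f^*-U\|_2$ and $\|f^*-f_b\|_2$ are at most $\|f_b-U\|_2$.

Apply (R1) coordinatewise to the space of piecewise polynomials that vanish outside the good cubes. On good cubes, that fit coincides with $\widehat U$. The other cubes have probability at most $\mathbb P(E^c)$. The conditional expectation of the cohort's contribution to $\delta^2$ is therefore at most
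$$C\big(b^{-d}\log n/n+b^{2s}+T_1^{-1}\big).$$
The first term is $o(n^{-1/2})$ because $d<2s$. The second is $\max\{(\sqrt n\log n)^{-1},T_1^{-1}\}$. Markov's inequality and a sum over cohorts complete the proof. ∎

From now on, condition on the first two folds, so that $\widehat U$ is a fixed function of $O$.

**Lemma B.1.** *If $\nabla_u\ell(O,\cdot)$ is $L$-Lipschitz on $[-1,1]^p$, then*
$$\big|\mathbb E[\mathcal B\ell\mid O,\alpha]-\ell(O,U)\big|\le\tfrac L2\|\widehat U-U\|^2 .$$

*Proof.* By (B.1), the conditional expectation equals $\ell(O,\widehat U)+\nabla_u\ell(O,\widehat U)'(U-\widehat U)$. Apply Taylor's theorem. ∎

Write $\|f\|_r^2=\mathbb E[\mathbf 1\{G\ge r\}f(Z_r,U)^2]$, and put
$$\varepsilon_n^2=\sum_{r=g}^{\bar r}\big(\|\widehat M_r-M_r\|_r^2+\|\widehat\Pi_r-\Pi_r\|_r^2\big).$$

**Lemma B.2.** *Uniformly over the model class, $\varepsilon_n^2=O_P(n^{-1/2}+\delta^2)$. For a fixed model with $\delta^2=o_P(n^{-1/2})$, we have $\varepsilon_n^2=o_P(n^{-1/2})$.*

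*Proof.* For $f,f^+\in\mathcal F^s_R$, let
$$\ell_{f,f^+}=\mathbf 1\{G>r\}\big(f^+(Z_{r+1},u)-f(Z_r,u)\big)^2,$$
with $f^+$ replaced by $Y_t$ when $r=\bar r$. Let $\mathbb G$ be the centered empirical process of $\mathcal I_3$, scaled by $\sqrt n$.

The function $\mathcal B\ell_{f,f^+}$ is $C$-Lipschitz in $(f,f^+)$ for the $C^1$ norm. By Hoeffding's inequality, $\mathbb G$ has sub-Gaussian increments in that norm. So (R2) gives
$$\mathbb E\sup_{f^+,\;\|f-\tilde f\|_{C^1}\le\eta}\big|\mathbb G(\mathcal B\ell_{f,f^+}-\mathcal B\ell_{\tilde f,f^+})\big|\le C\eta^{1-\bar d/(2(s-1))}. \tag{B.3}$$
The exponent is positive.

Let $L(f)=\mathbb E\,\ell_{f,f^+}(O,U)$. Equation (A.1) and the bound $\pi_r\le1-c$ give
$$\begin{aligned}L(f)-L(M_r)&=\mathbb E\big[\mathbf 1\{G>r\}\{(f-M_r)^2-2(f^+-M_{r+1})(f-M_r)\}\big]\\&\ge\tfrac c2\|f-M_r\|_r^2-2\|f^+-M_{r+1}\|_{r+1}^2 .\end{aligned}$$
The last term is zero when $r=\bar r$.

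Let $\mathcal Z=\{f\in\mathcal F^s_R:\|f-M_r\|_r=0\}$. Every $\tilde f\in\mathcal Z$ has $L(\tilde f)=L(M_r)$. Take $f^+=\widehat M_{r+1}$. The minimizing property of $\widehat M_r$ and Lemma B.1 imply, for every $\tilde f\in\mathcal Z$,
$$\tfrac c2\|\widehat M_r-M_r\|_r^2\le2\|\widehat M_{r+1}-M_{r+1}\|_{r+1}^2+C\delta^2+n^{-1/2}\big|\mathbb G(\mathcal B\ell_{\widehat M_r,f^+}-\mathcal B\ell_{\tilde f,f^+})\big|. \tag{B.4}$$
Taking $\tilde f=M_r$, the first claim follows from (B.3) by backward induction on $r$.

Now fix the model. The norm $\|\cdot\|_r$ and the set $\mathcal Z$ then do not depend on $n$ or $T_1$. By compactness, for each $\eta>0$ the quantity $\|f-M_r\|_r$ is bounded away from zero over all $f\in\mathcal F^s_R$ at $C^1$ distance at least $\eta$ from $\mathcal Z$. The first claim therefore implies that the $C^1$ distance from $\widehat M_r$ to $\mathcal Z$ is $o_P(1)$.

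Take $\tilde f$ in (B.4) to be a nearest point of $\mathcal Z$. By (B.3), the last term in (B.4) is $o_P(n^{-1/2})$. Backward induction gives the second claim.

The proof for $\widehat\Pi_r$ is the same. Its class is compact and contains $\Pi_r$, and its excess risk is exactly $\|f-\Pi_r\|_r^2$. ∎

**Proof of Theorems 3 and 5(ii).** Condition on the first three folds. Put $\Delta_r=\widehat M_r-M_r$, with $\Delta_{\bar r+1}=0$, and evaluate all functions at $u=U$. By (A.1), $\mathbb E[\mathbf 1\{G>r\}\widehat w_r(m_{r+1}-m_r)]=0$. Hence
$$\mathbb E\psi(O,U)-\mathbb P(G=g)\,\mathrm{ATT}=-\mathbb E[\mathbf 1\{G=g\}\Delta_g]-\sum_{r=g}^{\bar r}\mathbb E[\mathbf 1\{G>r\}\widehat w_r(\Delta_{r+1}-\Delta_r)].$$
Collect the terms in each $\Delta_r$, and condition on $(Z_r,\alpha,G\ge r)$. The right side becomes
$$\sum_{r=g}^{\bar r}\mathbb E\Big[\mathbf 1\{G\ge r\}\,v_r\,\Delta_r\,\frac{\widehat\Pi_r-\Pi_r}{1-\widehat\Pi_r}\Big],\qquad v_g=1,\quad v_r=\widehat w_{r-1}\ \ (r>g).$$
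By the Cauchy–Schwarz inequality, this is at most $C\varepsilon_n^2$ in absolute value.

The gradient of $\psi(O,\cdot)$ is bounded and $C$-Lipschitz. So $\xi=\mathcal B\psi-\mathbf 1\{G=g\}\mathrm{ATT}$ is bounded, and Lemma B.1 gives
$$|\mathbb E\xi|\le C(\varepsilon_n^2+\delta^2).$$
Let $n_g$ be the number of cohort-$g$ units in $\mathcal I_4$. Then $\widehat{\mathrm{ATT}}-\mathrm{ATT}=n_g^{-1}\sum_{\mathcal I_4}\xi_i$. Part (i) follows from Chebyshev's inequality, Lemma B.2 and Proposition 2.

Under the conditions of part (ii), $\mathbb E\xi=o_P(n^{-1/2})$. By Lemmas B.1 and B.2, the $L_2$ distance between $\mathbb E[\xi\mid O,\alpha]$ and $\psi_0-\mathbf 1\{G=g\}\mathrm{ATT}$ is $o_P(1)$. Therefore
$$V_0-o_P(1)\le\mathrm{Var}(\xi)\le C .$$
The Berry–Esseen theorem, applied conditionally, shows that $\sum_{\mathcal I_4}\xi_i/\sqrt{|\mathcal I_4|\,\mathrm{Var}(\xi)}$ is asymptotically standard normal. Boundedness and the consistency of $\widehat{\mathrm{ATT}}$ give
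$$n_g^2\,\widehat{\mathrm{se}}^{\,2}/|\mathcal I_4|=\mathrm{Var}(\xi)+o_P(1).$$
Slutsky's lemma completes the proof. ∎

**Proof of Theorem 4.** Take $X$ constant and $H=W$. Let $A$ be uniform on $[0,1]$, let $D$ be Bernoulli$(1/2)$, and let $\zeta$ be a fair random sign, all independent. Let $k$ be a nonzero smooth function supported inside $(0,1)$, with $|k'|\le1/4$.

For $\epsilon\in\{0,T_1^{-1/2}\}$, define a model by
$$\alpha=A+\epsilon D\zeta\,k(A),\qquad Y_r(0)=\frac{\alpha+\alpha^2}{2},\qquad Y_r(1)=A\qquad(r\ge T_0).$$
Given all other variables, let $W$ be Bernoulli$(\alpha)$.

*Both models belong to $\mathcal P$.* Assumptions 2.1 and 2.2 are immediate. The maps $a\mapsto a\pm\epsilon k(a)$ are diffeomorphisms of $[0,1]$, and their inverses have derivatives of each order bounded uniformly in $\epsilon$. So the density $p_1$ of $\alpha$ given $D=1$ lies in $[4/5,4/3]$ and is uniformly smooth. The same is then true of $\Pi=p_1/(1+p_1)$, which is at most $4/7$.

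We have $U=\alpha$ and $M(u)=(u+u^2)/2$. Take $h^0_r=M$ and $h^1_r(a)=a$. The untreated errors vanish. The treated errors satisfy
$$|v'e|\le\sqrt{T_1}\,\epsilon\|k\|_\infty\le\|k\|_\infty$$
for every unit vector $v$. So Assumption 5.1 holds.

*The two models have the same observed law.* In both, the outcomes are the same function of $(A,D)$, and $\mathbb P(W=1\mid A,D)=A$. Yet their ATTs differ by
$$\frac1{2T_1}\int_0^1k(a)^2\,da .$$
Under at least one of the two models, any estimator errs by half this amount or more with probability at least $1/2$.

*The parametric term.* Take $\epsilon=0$. In the single period $t$, replace $Y_t(1)$ by an independent Bernoulli variable with mean $1/2\pm n^{-1/2}/8$. Both models remain in $\mathcal P$, and their ATTs differ by $n^{-1/2}/4$. The Kullback–Leibler divergence between the two sample laws is at most $1/6$. By Pinsker's inequality, their total variation distance is below $1/2$. So any estimator errs by at least $n^{-1/2}/8$ with probability at least $1/4$ under one of them.

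Taking the larger of the two bounds proves the theorem. ∎

## References

Arkhangelsky, D., and D. Hirshberg (2023). Large-sample properties of the synthetic control method under selection on unobservables. arXiv:2311.13575.

Ashenfelter, O., and D. Card (1985). Using the longitudinal structure of earnings to estimate the effect of training programs. *Review of Economics and Statistics* 67.

Athey, S., and G. Imbens (2025). Identification of average treatment effects in nonparametric panel models. arXiv:2503.19873.

Bang, H., and J. Robins (2005). Doubly robust estimation in missing data and causal inference models. *Biometrics* 61.

Callaway, B., and S. Karami (2023). Treatment effects in interactive fixed effects models with a small number of time periods. *Journal of Econometrics* 233.

Carneiro, P., K. Hansen and J. Heckman (2003). Estimating distributions of treatment effects with an application to the returns to schooling and measurement of the effects of uncertainty on college choice. *International Economic Review* 44.

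Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21.

Deaner, B. (2018). Proxy controls and panel data. arXiv:1810.00283.

Deaner, B., C.-W. Hsiang and A. Zeleneev (2026). Simple specification-free causal inference in large panels. arXiv:2503.20769.

Feng, Y. (2020). Causal inference in possibly nonlinear factor models. arXiv:2008.13651.

Ghassami, A., Y. Zhang, I. Shpitser and E. Tchetgen Tchetgen (2023). Partial identification of causal effects using proxy variables. arXiv:2304.04374.

Györfi, L., M. Kohler, A. Krzyżak and H. Walk (2002). *A Distribution-Free Theory of Nonparametric Regression.* Springer.

Hahn, J., and G. Ridder (2013). Asymptotic variance of semiparametric estimators with generated regressors. *Econometrica* 81.

Hu, Y., and S. Schennach (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica* 76.

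Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

Kruskal, J. (1977). Three-way arrays: rank and uniqueness of trilinear decompositions. *Linear Algebra and its Applications* 18.

Miao, W., Z. Geng and E. Tchetgen Tchetgen (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.

Newey, W. (1994). The asymptotic variance of semiparametric estimators. *Econometrica* 62.

Parthasarathy, K. R. (1967). *Probability Measures on Metric Spaces.* Academic Press.

Sauer, T., J. Yorke and M. Casdagli (1991). Embedology. *Journal of Statistical Physics* 65.

Shin, M. (2024). Distributional treatment effect with latent rank invariance. arXiv:2403.18503.

Tang, X. (2026). Heterogeneous dynamics and treatment effects in staggered designs without parallel trends. arXiv:2612.49313.

van der Vaart, A., and J. Wellner (1996). *Weak Convergence and Empirical Processes.* Springer.

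Wang, Y., and Y. Xu (2026). Design-robust estimators for causal panel analysis. arXiv:2612.19704.

Xi, J., J. Osea, Z. Xu and J. Hartford (2024). Propensity score alignment of unpaired multimodal data. *NeurIPS*.

Zhang, W. (2026). Causal inference under dynamic selection and latent heterogeneity. arXiv:2609.17170.
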